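\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \bigskipamount

\title{Products of Complete Graphs and the Graham-Pollak Problem for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
Let $f_r(n)$ be the size of a smallest partition of the complete $r$-graph on $n$ vertices into complete $r$-partite $r$-graphs, and let $c_r=\limsup_{n} f_r(n)/\binom{n}{\lfloor r/2\rfloor}$. One always has $c_r\le 1$. The best previous results were that $c_4\le 11/12$, that $c_r<1$ for odd $r\ge 65$, and that $c_r=O(r(11/12)^{r/4})$.

We prove that $c_4\le 1/2$, that $c_r<1$ for every odd $r\ge 7$, and that $c_r=O(r2^{-r/2})$. Along the way we show that the least number of products of complete bipartite graphs that partition $E(K_n)^d$ is $(2^{1-d}+o(1))n^d$. The case $d=2$ answers a question of Leader, Mili\'cevi\'c and Tan.
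\end{abstract}

\emph{Keywords: }Hypergraph, Decomposition, Graham-Pollak, Biclique partition

\section{Introduction}

A theorem of Graham and Pollak~\cite{graham1,graham2} states that a partition of the edges of $K_n$ into complete bipartite graphs has at least $n-1$ parts, a number that is attained by stars. The same question makes sense for $K_n^{(r)}$, the family of all $r$-subsets of an $n$-set. A \emph{complete $r$-partite $r$-graph} consists of the $r$-sets having one vertex in each of $r$ given disjoint classes, and we write $f_r(n)$ for the size of a smallest partition of $K_n^{(r)}$ into such $r$-graphs.

If we order the vertices, and sort the $r$-sets according to the vertices they have in even positions, we find that $f_r(n)\le\binom{n-\lceil r/2\rceil}{\lfloor r/2\rfloor}$. Alon~\cite{alon1} proved that this is exact for $r=3$ and has the right order of magnitude for each fixed $r$. In terms of the constants
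$$c_r=\limsup_{n\to\infty}\frac{f_r(n)}{\binom{n}{\lfloor r/2\rfloor}},$$
this gives $c_2=c_3=1$, and his general bounds read $2/\binom{2d}{d}\le c_r\le 1$, where $d=\lfloor r/2\rfloor$. For which $r$ is $c_r<1$, and how fast does $c_r$ decay?

Cioab\u{a}, K\"undgen and Verstra\"ete~\cite{cioaba1} and Cioab\u{a} and Tait~\cite{cioaba2} sharpened the lower-order terms. The first change to a leading constant was made by Leader, Mili\'cevi\'c and Tan~\cite{lmt}, who proved that $c_r\le\frac{14}{15}$ for even $r\ge4$. Leader and Tan~\cite{lt} then showed that
$$c_{2d+1}\le\left(\frac{14}{15}\right)^{\lfloor d/2\rfloor}+d\left(\frac{14}{15}\right)^{\lfloor (d-1)/2\rfloor},$$
so that $c_r\to0$, and $c_r<1$ for odd $r\ge295$. Babu and Vishwanathan~\cite{bv} lowered $295$ to $113$. Most recently, Babu~\cite{babu} lowered it to $65$, and proved that $c_4\le\frac{11}{12}$ and $c_r=O\big(r(\frac{11}{12})^{r/4}\big)$.

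All of these bounds on $c_r$ go through the function $g(n)$ of~\cite{lmt}, which is the least number of products of two complete bipartite graphs that partition $E(K_n)\times E(K_n)$. It was known that $\frac12-o(1)\le g(n)/n^2\le\frac{11}{12}+o(1)$, by~\cite{lmt} and~\cite{babu} respectively. It was asked in~\cite{lmt} whether the true constant is $\frac45$; see also~\cite[Section 13]{problems}.

Here we show that the true constant is $\frac12$, and that for a product of $d$ complete graphs it is $2^{1-d}$. From this we deduce that, for every $d\ge2$,
$$c_{2d}\le 2^{1-d}\qquad\text{and}\qquad c_{2d+1}\le d\,2^{2-d}.$$
For example, $c_4\le\frac12$ and $c_{11}\le\frac58$. As an exponential in $r$, the upper bound now has base $2^{-1/2}=0.707\ldots$ in place of $(11/12)^{1/4}=0.978\ldots$, while Alon's lower bound has base $\frac12$. By a separate argument, which makes no use of $g(n)$, we show that $c_7\le\frac{27}{28}$. It follows that $c_r<1$ for every $r\ge4$ except possibly $r=5$.

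We have not been able to decide whether $c_5<1$. It also remains open where $c_4$ lies in the interval $[\frac13,\frac12]$, and what the correct base of the exponential is. Since our estimate for products is sharp, no further progress on these questions can come from a better bound on $g(n)$ or its $d$-fold version.

\section{Main Result}

We first describe the idea. In~\cite{lmt} and~\cite{babu} the saving comes from one small example, which is then blown up. We work instead with large vertex sets, where graphs that split into very few complete bipartite graphs are almost free. We divide a large clique into three graphs $R$, $S$, $T$ such that $R\cup S$ and $S\cup T$ are both almost free. Up to such graphs, then, $R$ is the whole clique and $S$ is its `negative'. It turns out that a copy of $R$ in one clique and a copy of $S$ in another can be decomposed together for the price of one. In a product of $d$ such pairs, the $2^{d-1}$ terms with an even number of factors $S$ have positive sign, and each of them does the work of a whole product of $d$ cliques. The other terms have the wrong sign, but we can steer all of them into a small set of products of cliques, which we then treat directly.

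Our cliques will be grids, with edges classified by the coordinates in which their ends differ. This source of graphs with small decompositions is not new: it was used by Alon~\cite{alon2} for bipartite coverings, and by Huang and Sudakov~\cite{hs} to disprove the Alon-Saks-Seymour conjecture.

We identify a graph with its edge set, and write $E(V)$ for the complete graph on $V$. A \emph{$d$-block} is a Cartesian product of $d$ complete bipartite graphs. For $X\subset E(V)^d$, let $p(X)$ be the least number of $d$-blocks that partition $X$, and let $g_d(n)=p(E(K_n)^d)$, so that $g=g_2$. In all constructions, pieces with an empty vertex class are discarded. By deleting vertices we see that $f_r(n)$ and $g_d(n)$ are non-decreasing in $n$. The function $p$ is subadditive over disjoint unions, and for graphs $G_1,\ldots,G_d$ we have $p(G_1\times\cdots\times G_d)\le p(G_1)\cdots p(G_d)$. Using stars, $p(G)\le N$ whenever $G$ is a graph on $N$ vertices or a blow-up of one.

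Let $k\ge2$ be a power of $2$, and let $I$ be a vector space over $\mathbb{F}_2$ with $k$ elements. For an integer $q\ge2$, put $[q]=\{1,\ldots,q\}$ and $m=q^k$. Our vertex set is $V=I\times[q]^I$. It is the union of the $k$ sets $A_i=\{i\}\times[q]^I$, each of size $m$. For $x,y\in[q]^I$ let $\Delta(x,y)=\{s\in I:x_s\ne y_s\}$, and call this the \emph{type} of any edge joining a vertex $(i,x)$ to a vertex $(j,y)$.

For $s\in I$, consider the map $V\to I\times[q]^{I\setminus\{s\}}$ that forgets the coordinate $x_s$. A graph $G$ on $V$ is \emph{$s$-flat} if there is a graph $G'$ on $I\times[q]^{I\setminus\{s\}}$ such that two vertices are adjacent in $G$ exactly when their images are adjacent in $G'$. Intersections and differences of $s$-flat graphs are $s$-flat. We call $G$ \emph{flat} if it is $s$-flat for some $s$. A flat graph is a blow-up of a graph on $km/q$ vertices, and so for graphs $G_1,\ldots,G_d$ on $V$ we have
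\begin{equation}\label{eq_flat}
p(G_1\times\cdots\times G_d)\le (km)^d/q\quad\text{if some $G_t$ is flat.}
\end{equation}

For $i\in I$ and $s\in I\setminus\{0\}$, we partition $E(A_i)$ into three graphs: $R_i^s$ consists of the edges of type $\{s\}$, $S_i^s$ consists of the edges of type $\{0,s\}$, and $T_i^s$ consists of the rest. The graph $R_i^s\cup S_i^s$ is $0$-flat, since it is defined inside $A_i$ by the condition $\Delta(x,y)\setminus\{0\}=\{s\}$. The graph $S_i^s\cup T_i^s$ is $s$-flat, since it is defined by the condition $\Delta(x,y)\setminus\{s\}\neq\emptyset$.

For distinct $i,j\in I$ and $s\ne0$, let $H_{ij}^s$ be the graph that joins $(i,x)$ to $(j,y)$ whenever $\Delta(x,y)\setminus\{0\}=\{s\}$ and $x_s<y_s$. This graph is $0$-flat. Finally, put
$$D_{ij}^s=R_i^s\cup S_j^s\cup H_{ij}^s.$$
All of our saving comes from the fact that this graph on $2m$ vertices needs only $m$ complete bipartite graphs.

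\begin{lemma}\label{lem_pair}
For distinct $i,j\in I$ and $s\in I\setminus\{0\}$, we have $p(D_{ij}^s)\le m$.
\end{lemma}

\begin{proof}
For each $v\in[q]^I$, let $B_v$ be the complete bipartite graph with classes $\{(i,v),(j,v)\}$ and
$$\{(i,w):\Delta(v,w)=\{s\},\ w_s<v_s\}\ \cup\ \{(j,w):\Delta(v,w)=\{0,s\},\ w_s>v_s\}.$$
Inside $A_i$ these graphs cover precisely the edges of $R_i^s$, once each, with $v$ given by the end that has the larger $s$-coordinate. Inside $A_j$ they cover precisely the edges of $S_j^s$, once each, with $v$ given by the end that has the smaller $s$-coordinate.

An edge joining $(i,x)$ to $(j,y)$ can lie only in $B_x$ or $B_y$. It lies in $B_x$ exactly when $\Delta(x,y)=\{0,s\}$ and $x_s<y_s$, and it lies in $B_y$ exactly when $\Delta(x,y)=\{s\}$ and $x_s<y_s$. So it is covered once if it belongs to $H_{ij}^s$, and is not covered otherwise.
\end{proof}

The next lemma is what allows two `negative' factors to cancel. We view $\{1,2,3\}^d$ as a grid graph, in which two points are adjacent if they differ by $1$ in one coordinate and agree in the others.

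\begin{lemma}\label{lem_domino}
If $w\in\{1,2,3\}^d$ has an even number of coordinates equal to $2$, then $\{1,2,3\}^d\setminus\{w\}$ can be partitioned into adjacent pairs.
\end{lemma}

\begin{proof}
The grid has a Hamilton path starting at $(1,\ldots,1)$: inductively, follow such a path for $d-1$ forwards, backwards and forwards in the three layers. Each step changes the parity of the number of $2$s, so an even number of points come before $w$. As $3^d$ is odd, an even number of points come after $w$. Now pair up consecutive points on each side of $w$.
\end{proof}

\begin{thm}\label{thm_product}
For each fixed $d\ge1$ we have $g_d(n)=(2^{1-d}+o(1))n^d$.
\end{thm}

\begin{proof}
We start with the upper bound, for which we decompose $E(V)^d$. Constants implied by $O(\cdot)$ may depend on $d$ and $k$, but not on $q$.

For $a\in I^d$ write $\sigma(a)=a_1+\cdots+a_d$. Call two points $a,a'\in I^d$ with $\sigma(a)=\sigma(a')=s\ne0$ \emph{equivalent} if $a'_t\in\{a_t,a_t+s\}$ for all $t$. The points equivalent to $a$ are obtained by adding $s$ to an even number of its coordinates, so each equivalence class has size $2^{d-1}$. Let $\mathcal{A}$ contain one representative of each class, over all $s\neq 0$. Thus $|\mathcal{A}|\le2^{1-d}k^d$.

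Fix $u\in I\setminus\{0\}$. For $a\in\mathcal{A}$, with $s=\sigma(a)$, define
$$P_a=D^{s}_{a_1,a_1+s}\times D^{u}_{a_2,a_2+s}\times\cdots\times D^{u}_{a_d,a_d+s}.$$
Note that the superscript is $s$ in the first factor and $u$ in all the others.

These sets are pairwise disjoint. Indeed, let $a,a'\in\mathcal{A}$ be distinct. Every edge in the first factor of $P_a$ has type $\{\sigma(a)\}$ or $\{0,\sigma(a)\}$, so if $\sigma(a)\ne\sigma(a')$ then the first factors of $P_a$ and $P_{a'}$ are disjoint. If $\sigma(a)=\sigma(a')=s$ then, as $a$ and $a'$ are not equivalent, the cosets $\{a_t,a_t+s\}$ and $\{a'_t,a'_t+s\}$ are disjoint for some $t$, and the $t$-th factors have no vertex in common. By Lemma~\ref{lem_pair}, the union of the $P_a$ can therefore be partitioned into at most $2^{1-d}(km)^d$ $d$-blocks.

Let $Y$ be the complement of this union in $E(V)^d$. For $z\in I^d$ put $C_z=E(A_{z_1})\times\cdots\times E(A_{z_d})$, and let $Y'$ be the part of $Y$ that lies in no $C_z$. We deal in turn with $Y'$, with the sets $Y\cap C_z$ for $\sigma(z)\ne0$, and with the sets $Y\cap C_z$ for $\sigma(z)=0$.

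Let $K$ be the complete $k$-partite graph with classes $A_i$. Partition $E(V)$ into \emph{atoms}, two edges being in the same atom if each of the graphs $K$ and $D_{ij}^s$ contains both or neither of them. There are $O(1)$ atoms. An atom inside $K$ is obtained from $K$ by intersecting with some of the $H_{ij}^s$ and removing the others, so it is $0$-flat. Now $Y'$ is a disjoint union of products of $d$ atoms, and each of these products has a factor inside $K$. So \eqref{eq_flat} gives $p(Y')=O(m^d/q)$.

Next, suppose that $\sigma(z)=s\ne0$. If $P_a$ meets $C_z$ then $z_t\in\{a_t,a_t+\sigma(a)\}$ for all $t$, whence $\sigma(z)\in\{0,\sigma(a)\}$. So $\sigma(a)=s$, and $a$ must be the representative of the class of $z$. Split the first factor of $C_z$ into $R^s_{z_1},S^s_{z_1},T^s_{z_1}$, and for $t\ge2$ split the $t$-th factor into $R^u_{z_t},S^u_{z_t},T^u_{z_t}$, numbering the three parts $1,2,3$ in this order. This cuts $C_z$ into $3^d$ products, indexed by $\{1,2,3\}^d$. The set $P_a\cap C_z$ is exactly one of them: its index $w$ has $w_t=1$ if $z_t=a_t$, and $w_t=2$ if $z_t=a_t+s$. The latter happens for an even number of $t$, so by Lemma~\ref{lem_domino} the other products fall into adjacent pairs. The union of an adjacent pair is a product with a factor of the form $R\cup S$ or $S\cup T$, and such a factor is flat. Hence $p(Y\cap C_z)=O(m^d/q)$.

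Finally, suppose that $\sigma(z)=0$. Many of the $P_a$ may meet $C_z$, but for each of them and each $t\ge2$, the $t$-th factor of $P_a\cap C_z$ is $R^u_{z_t}$ or $S^u_{z_t}$. So for any choice of $Z_t\in\{R^u_{z_t},S^u_{z_t},T^u_{z_t}\}$, $2\le t\le d$, we have
$$Y\cap\big(E(A_{z_1})\times Z_2\times\cdots\times Z_d\big)=G\times Z_2\times\cdots\times Z_d$$
for some graph $G$ on $A_{z_1}$. This is a product of $d$ graphs on $m$ vertices each, and so $p(Y\cap C_z)\le3^{d-1}m^d$. There are $k^{d-1}$ such $z$.

Adding up, we obtain
$$g_d(km)\le\left(2^{1-d}+\frac{3^{d-1}}{k}+O\left(\frac1q\right)\right)(km)^d.$$
For fixed $k$, the ratio of consecutive values of $km=kq^k$ tends to $1$ as $q\to\infty$. Since $g_d$ is non-decreasing, it follows that $\limsup_n g_d(n)/n^d\le2^{1-d}+3^{d-1}/k$. Letting $k\to\infty$ gives the upper bound.

The lower bound is the usual eigenvalue argument; for $d=2$ the bound is already in~\cite{lmt}. Let $M$ be the adjacency matrix of $K_n$. It has the eigenvalue $-1$ with multiplicity $n-1$, so $(-1)^dM^{\otimes d}$ has at least $(n-1)^d$ positive eigenvalues. A partition into $g_d(n)$ $d$-blocks expresses $M^{\otimes d}$ as a sum of $g_d(n)$ terms, each a tensor product of the adjacency matrices of $d$ complete bipartite graphs. Such an adjacency matrix has one positive and one negative eigenvalue, so each term has $2^{d-1}$ eigenvalues of each sign. The number of positive eigenvalues is subadditive on real symmetric matrices, and hence $2^{d-1}g_d(n)\ge(n-1)^d$.
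\end{proof}

To pass from $g_d$ to $f_r$ we follow Leader and Tan~\cite{lt}, and split the vertices into many equal classes. For odd $r$ we also use Babu's observation~\cite{babu} that the intersection pattern $1+2+\cdots+2$ can share its pieces with one of the patterns $3+2+\cdots+2$.

\begin{thm}\label{thm_main}
For each fixed $d\ge2$ we have
$$f_{2d}(n)\le\big(2^{1-d}+o(1)\big)\binom nd\qquad\text{and}\qquad f_{2d+1}(n)\le\big(d\,2^{2-d}+o(1)\big)\binom nd.$$
\end{thm}

\begin{proof}
Let $r$ be $2d$ or $2d+1$, and call a complete $r$-partite $r$-graph a \emph{piece}. Take disjoint sets $V_1,\ldots,V_k$ of size $n$, where now $k>d$ is any fixed integer. The $r$-sets $e$ with prescribed intersection sizes $r_i=|e\cap V_i|$ can be partitioned into at most $n^{\sum_i\lfloor r_i/2\rfloor}$ pieces, by taking products of partitions of the $K_n^{(r_i)}$ with $r_i>0$. We sort the $r$-sets by the vector $h=(\lfloor r_1/2\rfloor,\ldots,\lfloor r_k/2\rfloor)$, whose entries sum to at most $d$. Those for which the sum is less than $d$ need at most $Cn^{d-1}$ pieces in all, where $C$ depends on $d$ and $k$.

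Now fix $h$ with sum $d$, and let $U$ be the union of the $V_i$ with $h_i=0$. If $r$ is even then $r_i=2h_i$ for all $i$. If $r$ is odd then there is one further vertex, which lies either in one of the at most $d$ sets $V_i$ with $h_i>0$, or in $U$. In the last case we may use $U$ as a single vertex class. So in either parity $(d+1)n^d$ pieces suffice for this $h$. The number of such $h$ with an entry greater than $1$ is $\binom{k+d-1}{d}-\binom kd$. Together these need at most $C'k^{d-1}n^d$ pieces, where $C'$ depends only on $d$.

There remain the $\binom kd$ vectors $h$ with $d$ entries equal to $1$. Say $h_1=\cdots=h_d=1$. If $r$ is even, the corresponding $r$-sets form a copy of $E(V_1)\times\cdots\times E(V_d)$, and $g_d(n)$ pieces suffice.

If $r$ is odd, we order each $V_t$. For $1\le t\le d$ and $v\in V_t$, take the three classes
$$\{w\in V_t:w<v\},\qquad\{v\},\qquad\{w\in V_t:w>v\},$$
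with $U$ added to the third class when $t=1$. Combine these with the $2d-2$ classes of each $(d-1)$-block in a smallest partition of $\prod_{i\le d,\,i\ne t}E(V_i)$. For $t\ge2$, the resulting pieces partition the $r$-sets with this $h$ that have $r_t=3$. For $t=1$, they partition those that have $r_1=3$ or meet $U$. So $d\,n\,g_{d-1}(n)$ pieces suffice.

Put $\gamma=2^{1-d}$ if $r$ is even and $\gamma=d\,2^{2-d}$ if $r$ is odd. By Theorem~\ref{thm_product}, as $n\to\infty$ we have
\begin{align*}
f_r(kn)&\le\binom kd(\gamma+o(1))n^d+C'k^{d-1}n^d+Cn^{d-1}\\
&\le\left(\gamma+\frac{d!\,C'}{k}+o(1)\right)\binom{kn}{d}.
\end{align*}
Since $f_r$ is non-decreasing, this gives $c_r\le\gamma+d!\,C'/k$. As $k$ can be arbitrarily large, $c_r\le\gamma$.
\end{proof}

For $r=2d+1$ we have $d\,2^{2-d}=2\sqrt2\,(r-1)2^{-r/2}$, and for $r=2d$ we have $2^{1-d}=2\cdot2^{-r/2}$. So one bound covers both parities.

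\begin{corollary}\label{cor_decay}
For every $r\ge4$ we have $c_r\le3r\,2^{-r/2}$.
\end{corollary}

\section{Small Odd Values of \texorpdfstring{$r$}{r}}

Theorem~\ref{thm_main} gives $c_r<1$ for odd $r\ge11$. To reach $r=7$, we use the fact that $K_9^{(7)}$ has a partition into nine parts, one fewer than the construction in the Introduction gives. We claim no novelty for this small example, which is the $7$-uniform counterpart of the equality $f_6(8)=9$ of Cioab\u{a} and Tait~\cite{cioaba2}. In~\cite{cioaba2} the saving affects only a lower-order term. The new point is that, once the vertices are grouped in pairs, the same saving can be made in $\Omega(n^3)$ disjoint places.

\begin{lemma}\label{lem_nine}
We have $f_7(9)\le9$.
\end{lemma}

\begin{proof}
For $i\in\mathbb{Z}_9$, take the complete $7$-partite $7$-graph whose classes are $\{i,i+5\}$, $\{i+1,i+3\}$ and the five remaining singletons. The complements of its edges are the pairs $\{i,i+1\}$, $\{i+3,i+5\}$, $\{i,i+3\}$ and $\{i+1,i+5\}$. These have differences $1,2,3,4$, so as $i$ varies every $2$-subset of $\mathbb{Z}_9$ occurs exactly once.
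\end{proof}

\begin{thm}\label{thm_seven}
We have $f_7(n)\le\left(\frac{27}{28}+o(1)\right)\binom n3$.
\end{thm}

\begin{proof}
Here a \emph{piece} is a complete $7$-partite $7$-graph. For large $k$, divide $2k$ vertices into pairs $W_a$, $a\in\mathbb{Z}_k$. Let $\mathcal{Q}$ be the family of $4$-subsets of $\mathbb{Z}_k$ with sum $0$, and put $N=|\mathcal{Q}|$. Every $3$-subset of $\mathbb{Z}_k$ lies in at most one member of $\mathcal{Q}$, and all but $O(k^2)$ of them lie in exactly one. Hence $N=(\frac14+o(1))\binom k3$.

For $Q\in\mathcal{Q}$, let $W_Q=\bigcup_{a\in Q}W_a$, and let $F_Q$ be the family of $7$-sets with at least six vertices in $W_Q$. This is the blow-up of $K_9^{(7)}$ in which eight vertices are those of $W_Q$ and the ninth is replaced by the complement of $W_Q$. By Lemma~\ref{lem_nine}, it can be partitioned into nine pieces. For distinct $Q,Q'\in\mathcal{Q}$ we have $|W_Q\cap W_{Q'}|\le4$, so a member of both $F_Q$ and $F_{Q'}$ would have at least $6+6-4=8$ vertices. The $F_Q$ are therefore disjoint, and their union can be partitioned into $9N$ pieces. We sort the remaining $7$-sets by which of the pairs $W_a$ they contain.

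A $7$-set containing three pairs $W_a,W_b,W_c$ lies in $F_Q$ exactly when $\{a,b,c\}\subset Q$. For each of the $\binom k3-4N$ triples $\{a,b,c\}$ that lie in no member of $\mathcal{Q}$, the $7$-sets containing $W_a\cup W_b\cup W_c$ form a single piece.

Next, consider the $7$-sets that contain $W_a$ and $W_b$ but no other pair. Such a set lies in $F_Q$ exactly when $Q=\{a,b,a',b'\}$ and the set meets both $W_{a'}$ and $W_{b'}$. Suppose that $\mu_{ab}$ members of $\mathcal{Q}$ contain $\{a,b\}$. The corresponding sets $\{a',b'\}$ are pairwise disjoint. So we can divide the vertices outside $W_a\cup W_b$ into $k-2-\mu_{ab}$ groups, namely the $\mu_{ab}$ sets $W_{a'}\cup W_{b'}$ and the pairs left over. The $7$-sets still to be covered consist of $W_a\cup W_b$ together with any three vertices from three different groups. Blowing up a partition of the complete $3$-graph on the groups, and adding the vertices of $W_a\cup W_b$ as four singleton classes, we partition them into at most $k-\mu_{ab}$ pieces. The $\mu_{ab}$ sum to $6N$, so over all $\{a,b\}$ we use at most $k\binom k2-6N$ pieces.

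Finally, a $7$-set containing at most one pair lies in no $F_Q$. Those that contain $W_a$ and no other pair are obtained by adding $W_a$ to the edges of a blow-up of $K_{k-1}^{(5)}$, so they need at most $f_5(k-1)\le\binom k2$ pieces for each $a$. Those that contain no pair form a blow-up of $K_k^{(7)}$, and need at most $f_7(k)$ pieces.

Altogether,
\begin{align*}
f_7(2k)&\le9N+\left(\binom k3-4N\right)+\left(k\binom k2-6N\right)+k\binom k2+f_7(k)\\
&=\binom k3+2k\binom k2-N+f_7(k)\\
&\le\left(\frac{27}{4}+c_7+o(1)\right)\binom k3.
\end{align*}
Now $\binom{2k}{3}=(8+o(1))\binom k3$, and by monotonicity the upper limit defining $c_7$ may be taken along even $n$. Hence $8c_7\le\frac{27}{4}+c_7$, that is, $c_7\le\frac{27}{28}$.
\end{proof}

\begin{corollary}\label{cor_all}
We have $c_r\le\frac12$ for every even $r\ge4$, and $c_r\le\frac{27}{28}$ for every odd $r\ge7$.
\end{corollary}

\begin{proof}
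The even case is contained in Theorem~\ref{thm_main}. For the odd case we use a recursion from~\cite{lmt}. Order $n$ vertices as $1,\ldots,n$. An $(r+2)$-set with second vertex $i$ consists of a vertex below $i$, the vertex $i$, and an $r$-set above $i$. So $f_{r+2}(n)\le\sum_{j=r}^{n-2}f_r(j)$. Since $\sum_{j\le n-2}\binom jd=\binom{n-1}{d+1}$, this gives $c_{r+2}\le c_r$, and the result follows from Theorem~\ref{thm_seven}.
\end{proof}

As $c_2=c_3=1$, Corollary~\ref{cor_all} decides whether $c_r<1$ for every $r\ge2$ other than $r=5$.

\end{document}
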